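\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\T{\mathcal{T}}
\def\K{\mathcal{K}}

\begin{document}

\title{Rigidity of flat metrics in doubly periodic discrete conformal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doyle asked whether every locally univalent hexagonal circle packing is regular or a spiral. We answer the corresponding question for the discrete conformal equivalence of Gu--Luo--Sun--Wu and Bobenko--Lutz, which includes inversive distance packings of disjoint circles and allows the triangulation to change. We prove that every flat weighted Delaunay metric in a doubly periodic class has a conformal factor that is linear plus periodic. The metric need not be complete or embedded, and no bound is imposed on its triangulation. The possible linear parts fill the open dual unit ball of the stable norm of the associated hyperbolic torus. The proof combines a maximum principle and a ring lemma that do not depend on the triangulation with a classification of blow-downs.
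\end{abstract}

\maketitle

\section{Introduction}

In 1987, Rodin--Sullivan \cite{RS} showed that a univalent hexagonal circle packing is regular, and deduced that Thurston's circle packing maps converge to the Riemann mapping. Schramm \cite{Sch1} and He \cite{He} extended this rigidity to general triangulations. If univalence is required only locally, new packings appear, the Doyle spirals \cite{BDS}. Doyle's conjecture that there are no others was recently proved by Hua--Zhou \cite{HZ1}. Such a statement depends on the model: for orthogonal circle patterns on the square grid, Schramm \cite{Sch2} found entire patterns that are not spirals.

The same questions arise for the inversive distance circle packings of Bowers--Stephenson \cite{BS} and for Luo's vertex scaling \cite{Luo}. On the hexagonal triangulation, rigidity of complete or embedded metrics was obtained in \cite{WGS,DGM,LSW} for vertex scaling, and by Luo--Xu--Zhang \cite{LXZ} for inversive distance packings. Hua--Zhou \cite{HZ2} classified all flat vertex scalings of that triangulation. In these results the triangulation is fixed. Discrete uniformization \cite{GLSW,BL,LLRZ}, however, requires it to change with the metric. In that setting Luo--Luo--Rao \cite{LLR} proved rigidity for Delaunay triangulations of the whole Euclidean plane. Here we let the triangulation change, drop completeness and univalence, and classify all flat metrics in an arbitrary doubly periodic class.

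Let $\T$ be a locally finite triangulation of $\R^2$ with vertex set $V$. Loops and multiple edges are allowed. A \emph{decorated metric} $(\T,l,r)$ consists of edge lengths $l$ satisfying the strict triangle inequalities and radii $r:V\to[0,\infty)$ with $r_a+r_b<l_{ab}$ on every edge. Its cone angle at $a\in V$ is denoted by $\alpha_a$, and it is \emph{flat} if $\alpha\equiv2\pi$. When $r>0$, it is a circle packing with inversive distances
$$I_{ab}=\frac{l_{ab}^2-r_a^2-r_b^2}{2r_ar_b}>1.$$
When $r\equiv0$, it is an ordinary piecewise flat metric. Each triangle $abc$ has a \emph{face circle} orthogonal to its three vertex circles. Let $h_{ab,c}$ be the signed distance from its center to the line $ab$, positive on the side of $c$.

\begin{definition}
A decorated metric is weighted Delaunay if $h_{ab,c}+h_{ab,d}\ge0$ for every pair of adjacent triangles $abc$, $abd$.
\end{definition}

Regard the disk bounded by a face circle as the Klein model. The face becomes a hyperbolic triangle with ideal or hyperideal vertices, and we truncate it along the polar lines of the hyperideal ones. These pieces glue to a hyperbolic surface $\Sigma$, with a cusp at $a$ if $r_a=0$ and a closed boundary geodesic if $r_a>0$.

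\begin{definition}[\cite{BPS,GLSW,BL}]
Two weighted Delaunay decorated metrics are discrete conformal if there is an orientation preserving isometry between their hyperbolic surfaces.
\end{definition}

The isometry identifies the vertex sets and determines a \emph{conformal factor} $u:V\to\R$; see Section \ref{sec:mink}. If the two triangulations correspond, the relation is the usual one,
$$\tilde r_a=e^{u_a}r_a,\qquad \tilde l_{ab}^{\,2}=\tilde r_a^2+\tilde r_b^2+e^{u_a+u_b}(l_{ab}^2-r_a^2-r_b^2).$$

Suppose that $(\T,l,r)$ is \emph{periodic}, that is, invariant under $\Lambda=\mathbb Z^2$. The limit $\|\gamma\|=\lim_n d_\Sigma(x,x+n\gamma)/n$, $\gamma\in\Lambda$, extends to a norm on $\R^2$, the \emph{stable norm}. Put
$$P=\{p\in\R^2:\ p\cdot x<\|x\|\text{ for all }x\ne0\}.$$
Our main result is the following.

\begin{theorem}\label{main}
Let $(\T,l,r)$ be a periodic weighted Delaunay decorated metric.
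\begin{description}
\item[(a)] For every $p\in P$, its discrete conformal class contains a flat metric with conformal factor $u_a=p\cdot a+\chi_a$, where $\chi$ is periodic. This metric is unique up to scaling.
\item[(b)] Every flat weighted Delaunay decorated metric in the class is one of these.
\end{description}
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $(\T,l,r)$ is also flat. Then a flat metric in its class either has constant conformal factor, or develops as the universal covering of $\C$ minus a point. In particular, the factor is constant if the metric is complete or embeds isometrically in $\C$.
\end{corollary}

The last assertion contains \cite[Theorem 1.3]{LXZ} for inversive distances greater than $1$. Tangent or overlapping adjacent circles and degenerate triangles are not treated here. For $r\equiv0$, Lam--Lutz \cite{LL} studied the flat metrics that are assumed to be equivariant, together with their degeneration. Part (a) and Section \ref{sec:spiral} overlap with their work. The main point of this paper is part (b), which says that equivariance is automatic. Changes of triangulation cannot be avoided, since infinitely many triangulations occur in every class (Remark \ref{flips}).

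An unknown solution may have arbitrarily long edges and arbitrarily large degrees, so the equation has neither bounded range nor uniform ellipticity. We treat it as a periodic analogue of the maximal surface equation, whose entire solutions are affine by Calabi's theorem \cite{Cal}; compare also \cite{MS,DS}. We show that a solution has no saddles at large scales, classify its blow-downs, and deduce that its difference with a spiral has connected level lines. A monotonicity of angles along these lines then finishes the proof. The use of nodal domains goes back to Bernstein's theorem on saddle graphs. We also borrow perturbed test functions \cite{Ev}, half-relaxed limits \cite{BP} and comparison with cones \cite{CEG}.

Section \ref{sec2} describes a discrete conformal class by convex surfaces and Voronoi cells. Section \ref{sec3} contains the maximum principle, the ring lemma and the construction of the spirals. Section \ref{sec4} proves Theorem \ref{main} in a more general form, with prescribed periodic cone angles.

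\section{Preliminaries on decorated metrics and weighted Delaunay triangulations}\label{sec2}

We fix the periodic metric $(\T,l,r)$ and its surface $\Sigma\subset\R^2$. The letter $C$ denotes constants that may change from line to line.

\subsection{Convex surfaces in Minkowski space}\label{sec:mink}

We recall the construction of \cite{EP,BL}. Let $\langle x,y\rangle=x_1y_1+x_2y_2-x_3y_3$ and let $\HH^2$ be the upper unit hyperboloid. If a face circle has radius $\rho$, place the triangle in the plane $x_3=\rho$ with the center of the circle on the $x_3$-axis. Its vertices satisfy
$$\langle X_a,X_a\rangle=r_a^2,\qquad\langle X_a-X_b,X_a-X_b\rangle=l_{ab}^2 .$$
Glue the cones over the triangles by linear isometries, and develop the universal cover of $\R^2\setminus V$. The cones tile a convex cone $\K\supset\HH^2$. We call the developed vertex vectors \emph{sites} and put $\ell_X=-\langle\cdot,X\rangle$. The universal cover of $\Sigma$ is
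$$\tilde\Sigma=\{z\in\HH^2:\ \ell_X(z)\ge0\text{ for all sites }X\}.$$
Distinct sites over $a,b$ satisfy $\langle X,Y\rangle<-r_ar_b$. Hence no site is a positive combination of others, and no three sites are linearly dependent. The construction gives $\R^2\setminus V$ a periodic real projective structure. The word \emph{straight} will refer to this structure.

Now take another metric in the class. Its cones tile the same $\K$, and its vertex vectors are $e^{u_a}X$, where $X$ is a site over $a$. This defines the conformal factor $u$. We call a function $u$ that arises in this way \emph{admissible}, and write $\T_u$ for its triangulation and $\alpha_a(u)$ for its cone angles. We also write $u_X=u_a$.

Let $F_u:\K\to[0,\infty)$ be linear on the cone over each triangle of $\T_u$, with $F_u(e^{u_X}X)=1$. The metric is the one induced on $\{F_u=1\}$, and we transfer it to our fixed plane by radial projection. On a triangle $\tau$,
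\begin{equation}\label{face}
F_u=-\langle\cdot,n_\tau\rangle/\rho_\tau,\qquad n_\tau\in\HH^2 .
\end{equation}
The weighted Delaunay condition says that $F_u$ is concave. Thus $F_u$ is the least concave homogeneous function with the given values at the sites, and is determined by $u$. Two triangulations in the class have a locally finite overlay, because their edges are straight and each vertex has finite degree.

We extend $u$ to a continuous function on $\R^2$ by
$$u=\log(F_0/F_u).$$
Let $u,u'$ be admissible, and let $x$ lie in the triangles $\tau\in\T_u$ and $\tau'\in\T_{u'}$. Concavity gives
\begin{equation}\label{interp}
\min_{a\in V\cap\tau}(u_a-u'_a)\le (u-u')(x)\le\max_{a\in V\cap\tau'}(u_a-u'_a).
\end{equation}

\subsection{The stable norm}

For a small $\delta>0$, the sets $\{\ell_X<\delta\}$ project to disjoint \emph{collars} of the cusps and boundary curves of $\Sigma$. Let $\Sigma_1$ be their complement. Then $\Sigma_1/\Lambda$ is compact and contains every simple closed geodesic in the interior of $\Sigma/\Lambda$.

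\begin{lemma}\label{norm}
\begin{description}
\item[(a)] $|d_\Sigma(x,y)-\|x-y\||\le C$ for $x,y\in\Sigma_1$.
\item[(b)] The stable norm is strictly convex.
\item[(c)] Every primitive $\gamma\in\Lambda$ is represented by a simple closed geodesic of length $\|\gamma\|$ in $\Sigma_1/\Lambda$.
\item[(d)] The faces $\{p\in\partial P:p\cdot\gamma=\|\gamma\|\}$, for $\gamma$ primitive, are nondegenerate segments whose union is dense in $\partial P$.
\end{description}
\end{lemma}

\begin{proof}
Attach funnels to $\Sigma/\Lambda$, cut every end very far out, and cap it smoothly. This gives a Riemannian torus. Shortest noncontractible loops avoid the caps, and so do shortest paths between points of $\Sigma_1$ in its universal cover. For every Riemannian $2$-torus, (a) is a theorem of Burago \cite{Bur}, (c) is due to Hedlund \cite{Hed}, and (b) to Bangert \cite{Ban1,Ban2}.

Bangert \cite{Ban2} also proves that the norm is differentiable in irrational directions, and that it is differentiable in a rational direction only if the shortest closed geodesics in that class foliate the torus. Here they do not, so the faces in (d) are nondegenerate. An arc of $\partial P$ is either a segment, whose normal must then be rational, or has an interval of normal directions. In both cases it meets one of these faces.
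\end{proof}

\subsection{Weighted Voronoi cells}

For any $u:V\to\R$, put
$$W_X(u)=\{z\in\tilde\Sigma:\ e^{u_X}\ell_X(z)\le e^{u_Y}\ell_Y(z)\text{ for all sites }Y\}.$$
These sets are convex and overlap in null sets. If $z\in W_X(u)$, then $W_X(u)$ contains the geodesic from $z$ towards $X$, because $\ell_X/\ell_Y$ decreases along it.

Let $W_a(u)$ be the image in $\Sigma$. It is the set where $q_a+u_a=\inf_b(q_b+u_b)$, with $q_a$ the minimum of $\log\ell_X$ over the sites above $a$. Up to a constant, $q_a$ is the signed distance to a horocycle or $\log\sinh$ of the distance to a boundary curve. Hence $q_a(z)=\|z-a\|+O(1)$ on $\Sigma_1$, and $q_a(z)\ge\|z-a\|-C$ outside the collar of $a$.

It follows that for each $z\in W_a(u)$ there is $b\in V$ with
\begin{equation}\label{cell}
\|z-b\|\le C,\qquad \|z-a\|+u_a\le u_b+C .
\end{equation}
Indeed, this is clear on $\Sigma_1$, and in the collar of $a$ we take $b=a$. In any other collar, we first move $z$ towards its site until it reaches $\Sigma_1$.

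The next lemma is the Lorentzian form of the classical relation between curvature and the area of the Gauss image; compare \cite{Ber}.

\begin{lemma}\label{area}
Let $u,u'$ be admissible.
\begin{description}
\item[(a)] $\alpha_a(u)=\operatorname{Area}W_a(u)$.
\item[(b)] If $u\le u'$ near $a$ and $u_a=u'_a$, then $\alpha_a(u)\le\alpha_a(u')$. Equality holds only if $u=u'$ near $a$.
\end{description}
\end{lemma}

\begin{proof}
An interior point $z$ of $\tilde\Sigma$ lies in $W_X(u)$ if and only if
\begin{equation}\label{support}
F_u\le\frac{-\langle\cdot,z\rangle}{e^{u_X}\ell_X(z)} .
\end{equation}
The two sides agree at $X$, so by concavity it suffices to check this near $X$. Thus $W_X(u)$ is cut out by the neighbors of $X$ in $\T_u$, and its corners are the points $n_\tau$ of the triangles at $X$. Its sides are orthogonal to the edge vectors $e^{u_Y}Y-e^{u_X}X$. The plane of $\tau$ is parallel to $T_{n_\tau}\HH^2$, so $\tau$ contributes an exterior angle equal to its Euclidean angle at $X$. The quotient of $W_X(u)$ by the stabilizer of $X$ is an annulus, and Gauss--Bonnet gives (a).

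In (b) we have $F_{u'}\le F_u$ near $X$, with equality at $X$. So $W_X(u)\subset W_X(u')$ by \eqref{support}. If the areas agree, the cells agree. Near $X$, the function $F_u$ is the minimum of the right side of \eqref{support} over the cell, so then $F_u=F_{u'}$ there.
\end{proof}

\begin{lemma}\label{gentle}
Fix $\varepsilon,C_0>0$, and consider the functions $u:V\to\R$ with
\begin{equation}\label{slope}
|u_a-u_b|\le(1-\varepsilon)\|a-b\|+C_0 .
\end{equation}
They are admissible, and their cells $W_a(u)$ and triangles have uniformly bounded diameter in $\R^2$. The angle $\alpha_a(u)$ is a $C^1$ function of the values of $u$ within a bounded distance of $a$, and
$$d\alpha_a=\sum_b\mu_{ab}(u)(du_b-du_a),\qquad 0\le\mu_{ab}=\mu_{ba}\le C .$$
The graph $\{ab:\mu_{ab}(u)>0\}$ is connected.
\end{lemma}

\begin{proof}
By \eqref{slope}, the infimum defining the cells is attained. By \eqref{cell}, the cells have bounded diameter. Each $W_X(u)$ contains a collar of fixed size. So the cells form a locally finite polygonal tiling of $\Sigma$, whose vertices lie in a fixed compact part of the interior modulo $\Lambda$.

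We now follow \cite{EP}. At a vertex $n$ of the tiling, the vectors $e^{u_X}X$ with $n\in W_X(u)$ span a convex polygon in a spacelike plane orthogonal to $n$. All other $e^{u_Y}Y$ lie beyond this plane. These polygons fit together along the edges dual to the Voronoi edges. Their cones belong to finitely many orbits of $\pi_1(\Sigma/\Lambda)$, uniformly in $u$. Away from the vertex rays their union is therefore open and closed in $\K$, so they tile $\K$. Triangulating the polygons shows that $u$ is admissible, with bounded triangles.

The bisectors bounding a cell are distinct geodesics, since no three sites are dependent, and they vary smoothly with $u$. Hence the area is $C^1$, with
$$\mu_{ab}=\int_{W_a\cap W_b}|\nabla q_a-\nabla q_b|^{-1}ds .$$
The upper bound follows by compactness. The graph is connected because $\Sigma$ is.
\end{proof}

\section{Maximum principle, ring lemma and spiral metrics}\label{sec3}

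Fix a periodic function $\Theta:V\to(0,\infty)$ with mean value $2\pi$. A \emph{solution} is an admissible $u$ with $\alpha(u)=\Theta$. Flat metrics correspond to $\Theta\equiv2\pi$. We take the collars to have area less than $\min\Theta$.

\subsection{Maximum principle}

For a fixed triangulation, results of the following kind appear in \cite{He,LSW,LXZ}.

\begin{theorem}\label{mp}
Let $u,u'$ be admissible, let $v=u-u'$, and let $\Omega\subset\R^2$ be open. Suppose that $v\le c$ on $\Omega$, that $v<c$ on $\partial\Omega$, and that $\alpha_a(u)\ge\alpha_a(u')$ for $a\in V\cap\Omega$. If $v=c$ at some point of $\Omega$, then $v\equiv c$ on $\R^2$.
\end{theorem}

\begin{proof}
The set $Z=\{x\in\Omega:v(x)=c\}$ is closed in $\R^2$. The function $F_u-e^{-c}F_{u'}$ is nonnegative over $\Omega$, vanishes over $Z$, and is concave on each simplex of $\T_{u'}$. Hence $Z$ meets each open simplex in a relatively open and closed set. So $Z$ is a nonempty subcomplex of $\T_{u'}$. By Lemma \ref{area}(b), it contains a neighborhood of each of its vertices. Therefore $Z=\R^2$.
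\end{proof}

In particular, if $v$ is the difference of two solutions, then all components of $\{v>c\}$ and $\{v<c\}$ are unbounded.

\subsection{A ring lemma}

Let $H_u$ be the function on $\Sigma$ obtained by restricting $F_u$ to $\tilde\Sigma$. On a triangle, $H_u=\cosh d(\cdot,n_\tau)/\rho_\tau$ by \eqref{face}. Thus, on $\Sigma$,
\begin{equation}\label{lip}
u=\log H_0-\log H_u,\qquad|\nabla\log H_u|<1\text{ on each triangle}.
\end{equation}

\begin{lemma}\label{ring}
There is $C$ such that every solution satisfies $|u(x)-u(y)|\le\|x-y\|+C$ for all $x,y\in\R^2$.
\end{lemma}

\begin{proof}
On $\Sigma_1$ this follows from \eqref{lip}, Lemma \ref{norm}(a) and the periodicity of $H_0$. For $\delta$ small we may choose, periodically, a point $z_\tau\in\Sigma_1$ in the interior of each $\tau\in\T$. It remains to bound $|u-u(z_\tau)|$ on $\tau$.

The function $e^{-u}$ is positive and concave on the Euclidean triangle $\tau$. Therefore
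$$u(z_\tau)-C\le u\le\max_{a\in V\cap\tau}u_a\quad\text{on }\tau.$$
The cell of $a$ has area $\Theta_a$, so it leaves the collar and contains a point $z$ with $\ell_X(z)=\delta$. Evaluating \eqref{support} at $z$ gives $H_u(z)\le e^{-u_a}/\delta$. Hence $u_a\le u(z)+C\le u(z_\tau)+C$.
\end{proof}

\subsection{Spiral metrics and their rotation}\label{sec:spiral}

\begin{proposition}\label{spiral}
For each $p\in P$ there is a solution $u_p(x)=p\cdot x+\chi_p(x)$ with $\chi_p$ periodic, unique up to a constant. Normalize $\chi_p$ to vanish at a fixed vertex. Then $\chi_p(a)$ is $C^1$ in $p$ for $a\in V$, and $\chi_p(x)$ is locally Lipschitz in $p$, uniformly in $x$. Every solution that is linear plus periodic has its slope in $P$.
\end{proposition}

\begin{proof}
We use the variational principle of semi-discrete transport \cite{AHA}. For periodic $\chi$, the function $u_a=p\cdot a+\chi_a$ satisfies \eqref{slope}. Put
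$$\Phi(\chi)=\int_{\Sigma/\Lambda}\Big(\min_a(q_a(z)+u_a)-p\cdot z\Big)dA-\sum_{a\in V/\Lambda}\Theta_a\chi_a .$$
Then $\partial\Phi/\partial\chi_a=\operatorname{Area}W_a(u)-\Theta_a$. By Gauss--Bonnet, $\Sigma/\Lambda$ has area $\sum\Theta_a$. So $\Phi$ is invariant under adding constants, and $\Phi\le C-\sum\Theta_a(\chi_a-\min\chi)$. Hence $\Phi$ has a maximum, which is a solution. Uniqueness follows from Theorem \ref{mp}. The dependence on $p$ follows from the implicit function theorem, Lemma \ref{gentle} and \eqref{interp}.

Finally, let a solution $u$ be linear plus periodic, with slope $p$. Then $|\nabla\log H_u|$ is periodic, hence at most $1-\varepsilon$ on $\Sigma_1$. Integrating along the geodesics of Lemma \ref{norm}(c) gives $p\cdot\gamma\le(1-\varepsilon)\|\gamma\|$ for all primitive $\gamma$.
\end{proof}

We call the functions $u_p+\mathrm{const}$ \emph{spirals}, including the case $p=0$.

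Let $\gamma\in\Lambda$ be primitive. Let $\beta$ be a path of finitely many straight segments in the interior of $\Sigma$, without reversals, from a point $x$ to $x+\gamma$. Assume that its final direction is the translate of its initial direction. In an admissible metric $u$, the path $\beta$ is a broken line. Let $\kappa_u(\beta)$ be the sum of its signed exterior angles.

Near any $p\in P$, the spirals use finitely many periodic triangulations, each on a closed set of slopes. Hence $\kappa_{u_p}(\beta)$ is continuous in $p$.

\begin{proposition}\label{rotation}
Every subinterval of $(-\|\gamma\|,\|\gamma\|)$ contains uncountably many $t$ with the following property. For every $\beta$ as above, $\kappa_{u_p}(\beta)$ is unbounded above and below on the chord $\{p\in P:p\cdot\gamma=t\}$.
\end{proposition}

\begin{proof}
For almost every $z\in\Sigma$, let $a(z)$ be the vertex with $z\in W_{a(z)}(u_p)$. Put
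$$m(p)=\int_{\Sigma/\Lambda}(a(z)-z)\,dA,\qquad E(p)=\int_{\Sigma/\Lambda}\|a(z)-z\|\,dA .$$

\textbf{Step 1:} $\kappa_{u_p}(\beta)=\pm\det(\gamma,m(p))+O(1)$ on $P$, with a fixed sign.

We work on the torus $\R^2/\Lambda$. Let $\omega_p$ and $\omega_\Sigma$ be the rotational holonomies, modulo $2\pi$, of the metric $u_p$ and of the hyperbolic metric. Choose a closed path $\beta'$ in the Voronoi $1$-skeleton that is homologous to $\beta$. The tangent plane at a Voronoi vertex is parallel to the dual polygon. Parallel transport along a Voronoi edge fixes the direction of the dual edge, so it is the unfolding of one polygon onto the next. Hence $\omega_p(\beta')=\omega_\Sigma(\beta')$.

Let $\nu$ be an integer valued function whose boundary, as a $2$-chain, is $\beta'-\beta$. Gauss--Bonnet for the two metrics gives
$$\omega_p(\beta)-\omega_\Sigma(\beta)\equiv\sum_a\nu(a)\Theta_a-\int\nu\,dA=\int\big(\nu(a(z))-\nu(z)\big)dA .$$
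The geodesic from $z$ to $a(z)$ does not cross $\beta'$. So the last integrand is, up to sign, its intersection number with $\beta$, which is $\pm\det(\gamma,a(z)-z)+O(1)$. The integral and $\kappa_{u_p}(\beta)$ are continuous in $p$, and $\omega_p(\beta)\equiv-\kappa_{u_p}(\beta)$. Their sum is therefore constant on $P$.

\textbf{Step 2:} each face in Lemma \ref{norm}(d) contains at most one point that is a limit of slopes $p_k\in P$ with $E(p_k)$ bounded.

Let $p^*$ be such a point on the face of $\eta\in\Lambda$. By Lemma \ref{ring}, $\chi_p$ is bounded uniformly in $p$. So a subsequence of $u_{p_k}|_V$ converges to a function $u^*$ that is linear plus periodic with slope $p^*$.

A point lying in $W_a(u_{p_k})$ for infinitely many $k$ lies in $W_a(u^*)$. The bound on $E(p_k)$ prevents area from escaping to infinity, so $\operatorname{Area}W_a(u^*)\ge\Theta_a$. Comparing total areas, we see that equality holds and that the cells cover almost all of $\Sigma$. The function $U^*=\inf_a(q_a+u^*_a)$ is finite and locally Lipschitz in the interior of $\Sigma$.

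Let $\sigma$ be the geodesic of Lemma \ref{norm}(c) for $\eta$. Along a lift to $\HH^2$, each $\ell_X$ has the form $Ae^s+Be^{-s}$, and $A,B>0$ because $\ell_X\ge\delta$ there. If a point $z$ above $\sigma$ belonged to a cell, we would get
$$U^*(z+\eta)-U^*(z)<\|\eta\|=p^*\cdot\eta,$$
which is false. So the lifts of $\sigma$ cut the plane into strips, and each cell stays in the strip of its vertex.

Let $p^{**}$ be a second such point on the same face, with corresponding $u^{**},U^{**}$. The function $f=u^*-u^{**}$ is $\eta$-periodic, and
$$f_a\le U^*-U^{**}\le f_b\quad\text{on }W_a(u^*)\cap W_b(u^{**}).$$
Over a strip modulo $\eta$, the two outer terms have the same integral $\sum\Theta_af_a$. Hence equality holds almost everywhere, and $U^*-U^{**}$ takes finitely many values on each strip. By continuity it is constant, so $p^*=p^{**}$.

\textbf{Step 3:} conclusion.

By Lemma \ref{norm}(d), we can shrink the given interval so that each end of the chord stays in one face. By Step 2, $E(p)\to\infty$ at both ends for all but at most two values of $t$. Fix $p'$ on such a chord. By \eqref{cell} and the uniform bound on $\chi_p$,
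$$\|a(z)-z\|+p\cdot(a(z)-z)\le C .$$
Since $p'\in P$, integration gives $(p'-p)\cdot m(p)\ge\varepsilon E(p)-C$ for some $\varepsilon>0$. The vector $p'-p$ is bounded, is orthogonal to $\gamma$, and points in opposite directions at the two ends. So $\det(\gamma,m(p))$ tends to $+\infty$ at one end and to $-\infty$ at the other. Step 1 finishes the proof.
\end{proof}

\begin{remark}\label{flips}
For a fixed triangulation, $\beta$ has a bounded number of corners, so $\kappa_u(\beta)$ is bounded. The spirals in any class therefore use infinitely many triangulations.
\end{remark}

\section{Rigidity in doubly periodic discrete conformal classes}\label{sec4}

Until Theorem \ref{general}, let $u$ be a solution that is not a spiral, and put $v_p=u-u_p$ for $p\in P$. A \emph{blow-down} is a locally uniform limit $g$ of $u(R_k\,\cdot)/R_k$ with $R_k\to\infty$. By Lemma \ref{ring}, every sequence of scales has a subsequence giving a blow-down. Moreover $g(0)=0$, and $g$ is $1$-Lipschitz for the stable norm. We write $g_p(x)=g(x)-p\cdot x$.

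\subsection{Ellipticity near a spiral}

\begin{lemma}\label{barrier}
For each $p\in P$ there is an operator $L_p\varphi=\operatorname{tr}(A_pD^2\varphi)$, with $A_p$ constant and positive definite, that has the following property. Let $\varphi\in C_c^\infty(\R^2)$, $R_k\to\infty$ and $0<M_k=o(R_k)$. Then for large $k$ there are admissible $\bar u_k$ such that, uniformly on $\R^2$ and on $V$,
\begin{align*}
\bar u_k&=u_p+M_k\varphi(\cdot/R_k)+o(M_k),\\
\alpha_a(\bar u_k)&=\Theta_a+M_kR_k^{-2}\big(L_p\varphi(a/R_k)+o(1)\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $\mu=\mu(u_p)$ and $\Delta f(a)=\sum_b\mu_{ab}(f_b-f_a)$. Put $y_a=a+\nabla_p\chi_p(a)$. Differentiating $\alpha(u_p)=\Theta$ in $p$ gives $\Delta y=0$. Let $A_p$ be the mean over $a\in V/\Lambda$ of
$$A(a)=\tfrac12\sum_b\mu_{ab}\,(y_b-y_a)\otimes(y_b-y_a).$$
It is positive definite, because the graph is connected and $y_{a+\gamma}=y_a+\gamma$. For a symmetric matrix $S$, write $S[x]=x\cdot Sx$. Choose a periodic function $\zeta(S)$, linear in $S$, with $\Delta\zeta(a)=\operatorname{tr}((A_p-A(a))S)$. This is possible because the right side has mean zero.

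We drop the index $k$. Put $\epsilon=M/R^2$, $p(a)=p+\frac MR\nabla\varphi(a/R)$ and $S_a=D^2\varphi(a/R)$. Define
$$\bar u_a=p\cdot a+M\varphi(a/R)+\chi_{p(a)}(a)+\epsilon\big(\tfrac12S_a[y_a-a]+\zeta_a(S_a)\big).$$
For large $k$, these functions satisfy \eqref{slope} with fixed constants. The first estimate is clear on $V$, and extends to $\R^2$ by \eqref{interp}. For $b$ within a bounded distance of $a$, Taylor expansion gives
$$\bar u_b-u_{p(a)}(b)=c_a+\epsilon\big(\tfrac12S_a[y_b-a]+\zeta_b(S_a)+o(1)\big),$$
where $c_a$ does not depend on $b$. Since $\Delta y=0$, applying $\Delta$ to the bracket at $a$ gives $\operatorname{tr}(A_pS_a)+o(1)$. The second estimate follows, because $\alpha_a(u_{p(a)})=\Theta_a$, $p(a)\to p$ uniformly, and $\alpha_a$ is $C^1$.
\end{proof}

\begin{lemma}\label{subharmonic}
Fix $p\in P$ and a sign. Let $D_k$ be a union of components of $\{\pm v_p>c_k\}$. Let $R_k\to\infty$ and $0<M_k=o(R_k)$, and suppose that
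$$f_k(x)=M_k^{-1}\big((\pm v_p-c_k)1_{D_k}\big)(R_kx)\le1$$
on an open set $\Omega$. Then $f(x)=\limsup_{k\to\infty,\,y\to x}f_k(y)$ is $L_p$-subharmonic in $\Omega$.
\end{lemma}

\begin{proof}
The function $f$ is nonnegative and upper semicontinuous. If it is not subharmonic, there is $\varphi\in C_c^\infty$ such that $f-\varphi$ has a strict local maximum $0$ at a point $x_0$ with $L_p\varphi(x_0)<0$. We have $f(x_0)>0$, since otherwise $\varphi$ would have a local minimum at $x_0$. Choose a small disk $B$ around $x_0$ and $\eta>0$ such that $L_p\varphi<0$ and $\varphi>2\eta$ on $\bar B$, and $f-\varphi<-2\eta$ on $\partial B$.

Apply Lemma \ref{barrier} to $\pm\varphi$, and add constants to $\bar u_k$ so that
$$\pm(u-\bar u_k)=\pm v_p-c_k-M_k\big(\varphi(\cdot/R_k)-\eta+o(1)\big).$$
For large $k$, this function is negative on the boundary of $D_k\cap R_kB$. Along a subsequence it is positive somewhere inside. Also $\pm(\alpha_a(u)-\alpha_a(\bar u_k))>0$ for $a\in R_kB$. This contradicts Theorem \ref{mp}.
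\end{proof}

\begin{corollary}\label{smp}
Let $g$ be a blow-down and $p\in P$. If $g_p$ attains its maximum or minimum over a connected open set, then it is constant there.
\end{corollary}

\begin{proof}
Suppose that $\pm g_p$ attains its maximum $m$ over a disk $B$ at an interior point. Choose $\varepsilon_k\to0$ so slowly that $v_p(R_k\,\cdot)/R_k-g_p=o(\varepsilon_k)$ on $B$. Apply Lemma \ref{subharmonic} with $c_k=(m-\varepsilon_k)R_k$, $M_k=2\varepsilon_kR_k$ and $D_k=\{\pm v_p>c_k\}$. The limit $f$ equals $1/2$ where $\pm g_p=m$, and $0$ elsewhere in $B$. Being subharmonic, it is constant. So the set of extremum points is open and closed.
\end{proof}

\subsection{Classification of blow-downs}

Let $n(p,c)$ be the number of components of $\{v_p<c\}$.

\begin{lemma}\label{count}
\begin{description}
\item[(a)] The function $v_p$ is unbounded below on every component of $\{v_p<c\}$. In particular, $n(p,c)$ is nonincreasing in $c$.
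\item[(b)] For almost every $p\in P$, we have $\sup_cn(p,c)<\infty$.
\end{description}
\end{lemma}

\begin{proof}
(a) Adding a constant to $u$, assume that $c=0$. Suppose that $v_p$ is bounded on a component $D$. The function $F_u-F_{u_p}$ is convex on the triangles of $\T_u$, so $D$ contains a vertex. Put $\bar u=u$ on $V\cap D$ and $\bar u=u_p$ on $V\setminus D$. By Lemma \ref{gentle} and \eqref{interp}, $\bar u$ is admissible and $\bar u\le u_p$ on $\R^2$. So $\alpha_a(\bar u)\le\Theta_a$ for $a\notin D$, by Lemma \ref{area}(b).

Let $a\in D$. The function $G=F_u-F_{\bar u}$ is convex on the simplices of $\T_u$ and vanishes at $a$. Suppose that it is positive at points of an edge $ab$ arbitrarily close to $a$. Then it is positive on the rest of the edge, including $b$. There $u<\bar u\le u_p$, so $b\in D$, contradicting $u_b<\bar u_b$. Hence $G\le0$ on an initial part of each edge at $a$, and by convexity near $a$. Lemma \ref{area}(b) again gives $\alpha_a(\bar u)\le\Theta_a$.

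Put $f=\bar u-u_p$ on $V$ and $\bar\mu=\int_0^1\mu(u_p+sf)\,ds$. We have shown that $\sum_b\bar\mu_{ab}(f_b-f_a)\le0$ for all $a$. The network $\bar\mu$ is connected and has bounded conductances and bounded range, so it is recurrent by the Nash-Williams criterion. The bounded function $f$ is therefore constant. It is negative on $V\cap D$, so $V\subset D$ and $u$ is a spiral, a contradiction.

(b) Fix smooth paths in $\Sigma_1$ from a base point to its translates by $(1,0)$ and $(0,1)$. Their translates form closed curves $\Gamma_m$ of length $O(m)$ that follow the boundary of $[-m,m]^2$ at bounded distance. Let $Z_m(p,c)$ be the number of arclength parameters $s$ with $v_p(\Gamma_m(s))=c$. Each component of $\{v_p<c\}$ meets $\Gamma_m$ for all large $m$. Hence
$$n(p,c)\le1+\liminf_mZ_m(p,c).$$

Let $Q\subset P$ be a closed coordinate rectangle. By \eqref{lip}, $v_p(\Gamma_m(s))$ is $2$-Lipschitz in $s$. On a vertical side of $\Gamma_m$, for $m$ large and $p\in Q$, it is monotone in $p_1$ at rate at least $m/2$, by Proposition \ref{spiral}. For fixed $p_2$, the solutions $(s,p_1)$ of $v_p=c$ on this side therefore form the graph of a $4/m$-Lipschitz function of $s$. By the area formula, the number of solutions $s$ has integral at most $C$ with respect to $p_1$. The horizontal sides are treated in the same way.

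Thus $\int_QZ_m(p,c)\,dp\le C$, independently of $m$ and $c$. By Fatou's lemma, $\liminf_j\liminf_mZ_m(p,-j)$ is finite for almost every $p\in Q$. Together with (a), this proves (b).
\end{proof}

Say that a continuous function $f$ has a \emph{saddle} on two transversally crossing Euclidean segments $[x_1,x_2]$, $[y_1,y_2]$ if
$$\max_if(x_i)<\min_{[y_1,y_2]}f\qquad\text{and}\qquad\max_{[x_1,x_2]}f<\min_jf(y_j).$$
Replacing $f$ by $-f$ exchanges the roles of the segments.

\begin{lemma}\label{nosaddle}
If $g$ is a blow-down and $p\in P$, then $g_p$ has no saddle on segments where it does not vanish.
\end{lemma}

\begin{proof}
Having such a saddle is an open condition on $p$, so we may assume that $n(p,\cdot)$ is bounded. It is then constant near $+\infty$ and near $-\infty$. Choose $c_1$ strictly between the two sides of the first inequality, and $c_2$ strictly between those of the second. Then $c_1<c_2$, and they have the same sign. For large $k$, Lemma \ref{count}(a) shows that inclusion gives a bijection from the components of $\{v_p<c_1R_k\}$ to those of $\{v_p<c_2R_k\}$.

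The segment $R_k[x_1,x_2]$ lies in the second set and its endpoints lie in the first. So the endpoints are joined by a path in the first set, which misses $R_k[y_1,y_2]$. The path and the segment form a loop in $\{v_p<c_2R_k\}$ that crosses $R_k[y_1,y_2]$ exactly once. It therefore winds around one of the points $R_ky_j$. The component of $\{v_p>c_2R_k\}$ containing that point is bounded, contrary to Theorem \ref{mp}.
\end{proof}

\begin{lemma}\label{touch}
Let $g$ be a blow-down and let $\varphi$ be smooth near $x_0\ne0$, with $\nabla\varphi(x_0)\in P$. If $g-\varphi$ has a local maximum at $x_0$, then $D^2\varphi(x_0)\ge0$. If it has a local minimum, then $D^2\varphi(x_0)\le0$.
\end{lemma}

\begin{proof}
We use only Corollary \ref{smp} and Lemma \ref{nosaddle}, so the two cases are symmetric. Suppose that $x_0$ is a maximum and that $\varphi_{ss}(x_0)<0$ in rotated coordinates $(s,t)$. Write $x_0=(s_0,t_0)$ and $\nabla\varphi(x_0)=\bar p$. For a short closed interval $I$ around $s_0$, put
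$$M(p_1,t)=\max_{s\in I}\big(g(s,t)-p_1s\big).$$
At $(\bar p_1,t_0)$, the only maximizer is $s_0$. So all maximizers are interior to $I$ when $p_1$ is near $\bar p_1$ and $t$ lies in a short closed interval $J$ around $t_0$. Comparison with $\varphi$ gives
\begin{equation}\label{M}
M(\bar p_1,t)\le M(\bar p_1,t_0)+\bar p_2(t-t_0)+O((t-t_0)^2).
\end{equation}

For $p$ near $\bar p$, the function $t\mapsto M(p_1,t)-p_2t$ has no local maximum in the interior of $J$. Otherwise Corollary \ref{smp} would make $g_p$ constant on some $I\times\{t\}$. This function therefore has a unique minimum point $t(p)\in J$, depending continuously on $p$, and is strictly monotone on each side of it. Let $c(p)$ be the minimum value.

By \eqref{M}, $t(\bar p_1,p_2)-t_0$ has the sign of $p_2-\bar p_2$ when $p_2\ne\bar p_2$. Restrict $p_2$ to a small interval around $\bar p_2$. Then, for $p_1$ close to $\bar p_1$, the function $t(p_1,\cdot)$ is nonconstant and has values in the interior of $J$.

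For each $t$, the convex function $M(\cdot,t)$ is differentiable almost everywhere, and at such points the maximizer is unique. By Fubini's theorem, we can fix $p_1$ so that the maximizer is unique for almost every $t$. The function $c(p_1,\cdot)$ is concave with derivative $-t(p)$, so its zeros account for at most two values of $t(p)$. We can therefore choose $p_2$ so that $c=c(p)\ne0$ and the maximizer $s_1$ at $t_1=t(p)$ is unique.

Let $x_1,x_2$ be the points $(s_1\pm\eta,t_1)$, and let $y_1,y_2$ be maximizers on the lines $t=t_1\pm\eta'$. Then $g_p\le c$ on $[x_1,x_2]$, and $g_p(x_i)<c<g_p(y_j)$. By uniqueness, $y_j\to(s_1,t_1)$ as $\eta'\to0$. For $\eta'\ll\eta\ll1$ we obtain a saddle on which $g_p\ne0$, contradicting Lemma \ref{nosaddle}.
\end{proof}

\begin{proposition}\label{blowdown}
Let $g$ be a blow-down. Then either $g(x)=p\cdot x$ for some $p\in P$, or there is $\xi$ with $\|\xi\|=1$ such that $g(x+t\xi)=g(x)+t$ for all $x$ and $t$.
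\end{proposition}

\begin{proof}
Let $\Omega$ be the set of points $x\neq0$ near which $g$ is affine with slope in $P$. Call an oriented Euclidean segment \emph{calibrated} if $g$ increases along it at unit rate for $\|\cdot\|$. By strict convexity of the norm, if one calibrated segment ends where another begins, then they have the same direction.

\textbf{Step 1:} every $x\notin\Omega\cup\{0\}$ is interior to a calibrated segment.

Let $0<\rho<\|x\|$, and suppose that $g(y)<g(x)+\rho$ whenever $\|y-x\|=\rho$. Take a norm $N$, smooth away from $0$, with $(1-\varepsilon)\|\cdot\|\le N\le\|\cdot\|$. Put $\psi(t)=(1-\varepsilon)t-\varepsilon t^2$. For small $\varepsilon$ and all $x'$ near $x$, the function
$$y\mapsto g(y)-\psi(N(y-x'))$$
is smaller on the boundary of the ball $\|y-x\|\le\rho$ than at $x'$. By Lemma \ref{touch}, it has no interior maximum other than $x'$, because the test function has gradient in $P$ and is strictly concave along rays. Hence $g$ is $(1-\varepsilon)$-Lipschitz near $x$.

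Every smooth function touching $g$ near $x$ now has gradient in $P$. A continuous function that is not convex is touched from above by a quadratic polynomial whose Hessian has a negative eigenvalue. So Lemma \ref{touch} shows that $g$ is convex near $x$, and likewise concave. Then $x\in\Omega$, a contradiction.

The same argument applies with the opposite sign. So there are points $y_\pm$ with $\|y_\pm-x\|=\rho$ and $g(y_\pm)=g(x)\pm\rho$. The segment $[y_-,y_+]$ passes through $x$ and is calibrated.

Calibrated segments miss $\Omega$. Prolonging them, we see that the complement of $\Omega\cup\{0\}$ is a disjoint union of calibrated \emph{leaves}. Each leaf is a full line or an open ray from $0$.

\textbf{Step 2:} $\Omega$ is empty or equal to $\R^2\setminus\{0\}$.

Otherwise some open disk in $\Omega$ touches a leaf $L$ at a point $x\ne0$. A leaf through a point very close to $x$ on the side of the disk cannot meet $L$, so it would enter the disk. Hence a one-sided neighborhood of $L$ near $x$ lies in $\Omega$. There $g$ is affine with slope in $P$, so $L$ is not calibrated, a contradiction.

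\textbf{Step 3:} conclusion.

If $\Omega=\R^2\setminus\{0\}$, we are in the first case. Suppose that $\Omega$ is empty. If all leaves were rays, then $g=\pm\|\cdot\|$, contrary to Corollary \ref{smp} with $p=0$. So some leaf $L$ is a full line, with unit direction $\xi$. The open half-plane bounded by $\R\xi$ that contains $L$ has no radial leaf, since such a leaf would cross $L$. It is therefore filled by leaves parallel to $L$. By continuity, $\R\xi$ is calibrated, and this excludes radial leaves in other directions. Thus all leaves are parallel, and by continuity they have the same orientation.
\end{proof}

\subsection{Level lines and the proof of the main theorem}

\begin{proposition}\label{connected}
For every $p\in P$, with at most one exception, all the sets $\{v_p>c\}$ and $\{v_p<c\}$ are connected.
\end{proposition}

\begin{proof}
Suppose that $\{\pm v_p>c\}$ has two components $D_1,D_2$. Let $B_R$ be the disk of radius $R$ around $0$, and let $M_i(R)$ be the supremum of $\pm v_p-c$ on $D_i\cap B_R$. Fix $\eta>0$. We claim that
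\begin{equation}\label{growth}
\frac{M_1(2R)M_2(2R)}{M_1(R)M_2(R)}\to\infty\quad\text{as }R\to\infty\text{ subject to }\sup_{B_R}|v_p|\ge\eta R .
\end{equation}
It suffices to check this along a subsequence of any such sequence $R_k$. So assume that $R_k$ gives a blow-down $g$. Then $g_p\not\equiv0$. By Proposition \ref{blowdown}, $g_p$ increases at a constant positive rate in some direction. Hence $\{\pm g_p>0\}$ is connected and $\{g_p=0\}$ has measure zero.

Fix a point $x_*$ with $\pm g_p(x_*)>0$. Passing to a subsequence and relabeling, assume that $R_kx_*\notin D_1$. Then $D_1/R_k$ eventually misses every compact subset of $\{g_p\ne0\}$. In particular, $M_1(2R_k)=o(R_k)$. Apply Lemma \ref{subharmonic} in $B_2$ to $D_1$, normalizing by $M_1(2R_k)$. The limit is nonnegative, subharmonic and zero almost everywhere, so it vanishes. Hence $M_1(R_k)/M_1(2R_k)\to0$, which proves \eqref{growth}.

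The product $M_1M_2$ is nondecreasing and is $O(R^2)$ by Lemma \ref{ring}. By \eqref{growth}, the integers $j$ with $\sup_{B_{2^j}}|v_p|\ge\eta2^j$ have density zero, for every $\eta>0$. This cannot hold for two different slopes $p,p'$, because $v_p-v_{p'}=(p'-p)\cdot x+O(1)$.
\end{proof}

We now compare angles in the metrics $u$ and $u_p$. The edges along which $F_u$ or $F_{u_p}$ is not linear cut the plane into bounded convex polygons, which we call \emph{pieces}.

To each straight segment $e$ in a closed piece we assign a real number $\vartheta(e)$, the difference of its directions in the two metrics. Precisely, if $e_1,e_2$ start at the same point, then $\vartheta(e_2)-\vartheta(e_1)$ is the counterclockwise angle from $e_1$ to $e_2$ in the metric $u$, minus that angle in the metric $u_p$. The two metrics have the same total angle at every point, and the same angle sum in every polygon within a piece. Since the plane is simply connected, $\vartheta$ is well defined up to an additive constant. For a broken path $\beta$ avoiding $V$, with first segment $e_1$ and last segment $e_2$, we get
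\begin{equation}\label{turn}
\vartheta(e_2)-\vartheta(e_1)=\kappa_u(\beta)-\kappa_{u_p}(\beta).
\end{equation}

Over a piece $\tau$, the two surfaces lie in spacelike planes $\Pi,\Pi'$. If these are parallel, then $v_p$ is constant on $\tau$ and all segments in $\tau$ have the same $\vartheta$. Otherwise $v_p$ has no critical point in $\tau$. Its level segments are then parallel to $\Pi\cap\Pi'$ in both planes, so they all have the same $\vartheta$. In either case we call the common value $\vartheta(\tau)$.

\begin{lemma}\label{injective}
Suppose that $p$ is not the exception in Proposition \ref{connected}. Let $\tau_1\ne\tau_2$ be open pieces on which $v_p$ is not constant. If $v_p(\tau_1)\cap v_p(\tau_2)\ne\emptyset$, then $\vartheta(\tau_1)\ne\vartheta(\tau_2)$.
\end{lemma}

\begin{proof}
The two ranges are open intervals. Choose a common value $c$ that is not taken at a corner of any piece. The set $\{v_p=c\}$ is a disjoint union of proper broken lines across which $v_p-c$ changes sign; closed curves are excluded by Theorem \ref{mp}. By Proposition \ref{connected}, it is a single line. Orient it with the larger values on its left. It suffices to show that $\vartheta(\tau)$ changes strictly, and always in the same direction, when the line passes from one piece to the next.

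Consider such a passage. The cone over the crossed edge spans a plane, which meets $\HH^2$ in a geodesic $\lambda$. Let $e,e'$ be the directions of the edge in the two surfaces. The geodesics $e^\perp,e'^\perp$ meet $\lambda$ orthogonally at points $o,o'$. By \eqref{face}, in arclength on $\lambda$,
$$v_p(s)=\log\frac{\cosh(s-o')}{\cosh(s-o)}+\mathrm{const}.$$
So $o\ne o'$, and $v_p$ increases along the edge in the direction from $o'$ to $o$. Thus $o$ is always to the left of $o'$, as seen in the direction of crossing.

For either adjacent piece, the unit normals $n,n'$ of $\Pi,\Pi'$ lie on $e^\perp,e'^\perp$. The direction $t$ of $\Pi\cap\Pi'$ is normal to the geodesic $nn'$. So the difference between $\vartheta(\tau)$ and the value of $\vartheta$ on the edge, namely $\angle(e,t)-\angle(e',t)$, is the difference of the angles at which $nn'$ crosses the two perpendiculars. By Gauss--Bonnet this is the signed area of the quadrilateral $o\,n\,n'o'$, up to a sign fixed by the orientation.

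When we cross the edge, concavity of $F_u$ and $F_{u_p}$ moves $n$ and $n'$ along their perpendiculars towards the side being entered. At least one of them moves. The signed area therefore changes strictly, with a sign that depends only on the order of $o$ and $o'$. This order is the same at every passage.
\end{proof}

We obtain Theorem \ref{main} by taking $\Theta\equiv2\pi$ in the next statement.

\begin{theorem}\label{general}
Let $(\T,l,r)$ be a periodic weighted Delaunay decorated metric, and let $\Theta:V\to(0,\infty)$ be periodic with mean value $2\pi$. The weighted Delaunay decorated metrics in its discrete conformal class with cone angles $\Theta$ are exactly those with conformal factors $u_p+c$, where $p\in P$ and $c\in\R$.
\end{theorem}

\begin{proof}
The spirals exist by Proposition \ref{spiral}. Suppose that $u$ is a solution and not a spiral. We will find a slope $p$ that violates Lemma \ref{injective}.

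\textbf{Step 1:} choice of a point and a chord.

There is $\gamma\in\{(1,0),(0,1)\}$ such that $w(x)=u(x+\gamma)-u(x)$ is not constant on $\Sigma$. Indeed, $F_u$ is determined by its restriction to $\tilde\Sigma$, so otherwise $u$ would be linear plus periodic, hence a spiral. By \eqref{lip}, $|w|<\|\gamma\|$ above the closed geodesic of Lemma \ref{norm}(c). Moreover, $w$ is continuous, and is piecewise the logarithm of a ratio of linear functions. So there is an open set in the interior of $\Sigma$ on which $dw\ne0$ and $|w|<\|\gamma\|$.

There are only countably many straight segments joining two sites. We can therefore choose $x$ in this open set, on none of these segments, so that $t=w(x)$ has the property in Proposition \ref{rotation} and the chord $\{p\in P:p\cdot\gamma=t\}$ avoids the exception in Proposition \ref{connected}.

For every $p$ on this chord, $x$ and $x+\gamma$ lie in open pieces $\tau_1,\tau_2$. These pieces are distinct, since no bounded face of the periodic decomposition for $u_p$ is invariant under $\gamma$. Also
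\begin{equation}\label{match}
v_p(x+\gamma)=v_p(x),\qquad dv_p(x+\gamma)-dv_p(x)=dw(x)\ne0 .
\end{equation}

\textbf{Step 2:} matching the angles.

Fix a path $\beta$ from $x$ to $x+\gamma$ as in Section \ref{sec:spiral}, with short first and last segments $e_1,e_2$. By \eqref{turn},
$$\vartheta(\tau_2)-\vartheta(\tau_1)=\kappa_u(\beta)-\kappa_{u_p}(\beta)+\big(\vartheta(\tau_2)-\vartheta(e_2)\big)-\big(\vartheta(\tau_1)-\vartheta(e_1)\big).$$
Each bracket is bounded by $2\pi$ in absolute value. Each is also continuous in $p$, because the plane $\Pi'$ at the point varies continuously and the bracket tends to $0$ when $\Pi'$ becomes parallel to $\Pi$. By Proposition \ref{rotation}, there is $p$ on the chord with $\vartheta(\tau_1)=\vartheta(\tau_2)$.

\textbf{Step 3:} the contradiction.

Let $c=v_p(x)$. By \eqref{match}, $v_p$ is nonconstant on one of the two pieces, say $\tau_1$, and $c$ lies in the open interval $v_p(\tau_1)$. If $v_p$ is also nonconstant on $\tau_2$, this contradicts Lemma \ref{injective}.

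Otherwise $v_p\equiv c$ on $\tau_2$. Move from $\tau_2$ across edges to the first piece $\tau_3$ on which $v_p$ is not constant. Every edge crossed is a level segment for both adjacent pieces, so $\vartheta(\tau_3)=\vartheta(\tau_2)=\vartheta(\tau_1)$. The value $c$ is an endpoint of the interval $v_p(\tau_3)$. Hence $\tau_3\ne\tau_1$, while the ranges of $v_p$ on these two pieces overlap. This again contradicts Lemma \ref{injective}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, the factor is $u_p$ up to a constant. If $p=0$, it is constant by uniqueness. If $p\ne0$, then $\Lambda$ acts on the flat surface by similarities that are not all isometries. Uniformize the quotient as $\C/L$, and let $f:\C\to\C$ be the developing map. The function $f''/f'$ is entire and $L$-periodic, hence equal to a constant $k$. We have $k\ne0$, since otherwise the holonomy would consist of translations. Thus $f(z)=Ae^{kz}+B$ with $A\neq0$.
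\end{proof}

\end{document}
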